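\documentclass[11pt]{article}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bydef}{\equiv}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Vertex elimination and recurrence of the two-dimensional\\
  vertex-reinforced jump process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give a short, self-contained proof that the vertex-reinforced
  jump process (VRJP) in one and two dimensions almost surely spends
  an infinite time at the origin, for all finite-range translation
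  invariant initial rates. There are two steps. A direct computation
  shows that erasing the time spent at one vertex leaves a VRJP whose
  rates depend on a single random number. These rates have smaller
  Dirichlet form on average, so an induction bounds the local time
  from below by that of the walk without reinforcement. The proof
  uses no sigma model, no random Schr\"odinger operator, and no
  representation of the VRJP as a mixture of Markov processes.
\end{abstract}

\section{Introduction and results}

\subsection{Introduction}
\label{sec:intro}

The \emph{vertex-reinforced jump process} (VRJP) is a random walk in
continuous time that prefers the places where it has already been:
its rate of jumping from $i$ to $j$ is $\beta_{ij}(1+L_t^j)$, with
$L_t^j$ the time spent at $j$ so far. It was proposed by Werner and
first studied by Davis and Volkov~\cite{DV}. Our purpose is to derive
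the following theorem directly from this definition.

\begin{theorem} \label{thm:recurrence}
  Let $d=1$ or $2$, and let $\beta$ be finite-range translation
  invariant initial rates on $\Z^d$. Almost surely, the VRJP started
  at the origin spends an infinite time there. In particular, the
  expected time it spends at the origin is infinite.
\end{theorem}

The statement about the expectation is the main theorem of
Bauerschmidt, Helmuth and Swan~\cite[Theorem~1.1]{BHS}. Unless all
rates vanish, each visit to the origin has finite length, so
Theorem~\ref{thm:recurrence} also gives recurrence in the sense of
infinitely many visits.

The proof in~\cite{BHS} combines an isomorphism theorem, which links
the VRJP to the supersymmetric $\HH^{2|2}$ sigma model, with a
Mermin--Wagner theorem for that model. Almost sure recurrence on
$\Z^2$ with constant rates was later obtained by Sabot~\cite{Sabot}
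and by Kozma and Peled~\cite{KP}. They showed that the random
environment found by Sabot and Tarr\`es~\cite{ST} decays
polynomially, and then applied a criterion of Sabot and
Zeng~\cite{SZ}. Wang and Zeng~\cite{WZ} have recently proved
exponential decay.

The simplest earlier proof that we know of, and the closest to ours,
is that of Poudevigne-Auboiron~\cite[Theorem~4]{Poudevigne}, who
showed that the VRJP is recurrent on every recurrent electrical
network. He bounds the mean of a random effective weight by the
deterministic effective conductance, using induction on the number of
vertices. The induction in Section~\ref{sec:induction} follows this
idea. His argument, however, concerns a random Schr\"odinger operator
rather than the walk, and it rests on three substantial results: the
representation of the VRJP as a mixture of Markov
processes~\cite{ST}, the description of the mixing measure by a random
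potential~\cite{STZ}, and the formulas for the marginal and
conditional laws of that potential~\cite{SZ,LW}. From the same theory,
Disertori, Merkl and Rolles~\cite[Theorem~1.2]{DMR} deduced that the
VRJP observed on a subset of the vertices is a mixture of VRJPs.
Theorem~\ref{thm:elimination} below is the case of their result in
which one vertex is removed.

Our contribution is to show that none of this theory is needed for
recurrence. The one-vertex case can be checked directly, with a
one-dimensional integral, and the induction can then be run on the
local time of the walk itself, with a fixed test function. No result
from the literature is used in the proofs. Two features of the
computation have precedents: path densities of the VRJP, and the exact
differentials in their exponents, are exploited in~\cite{ST,STZ}, and
a connection between the VRJP and Brownian hitting times is developed
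in~\cite{SZhit}.

\subsection{Model definitions}
\label{sec:definitions}

Throughout, $\Lambda$ is a finite or countable set with a
distinguished vertex $0$, and the initial rates satisfy
$\beta_{ij}=\beta_{ji}\geq 0$ and $\beta_{ii}=0$. We always take
$\beta$ to be \emph{finite-range}, meaning that every $i$ has finitely
many neighbours, i.e., vertices $j$ with $\beta_{ij}>0$. On $\Z^d$,
\emph{translation invariance} means that $\beta_{ij}$ depends only on
$j-i$.

\subsubsection{Vertex-reinforced jump process}

The VRJP $(X_t)$ starts at $0$. Given its past, and given $X_t=i$, it
jumps to $j$ at rate
\begin{equation}
  \beta_{ij}(1+L_t^j), \qquad\text{where}\quad
  L_t^j \bydef \int_0^t 1_{X_r=j}\,dr .
\end{equation}
Its law is denoted by $\P^\beta$. The total jump rate at time $t$ is
at most $(1+t)\sup_i\sum_j\beta_{ij}$, so there is no explosion if
$\Lambda$ is finite or $\beta$ is translation invariant. In other
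cases we only use the walk until it leaves a finite set.

We will use the jump rates in the following standard way. Prescribe a
finite sequence of jumps, the holding times preceding them, and a
final period without jumps, whose length may depend on these holding
times. Multiplying the conditional laws of the successive steps shows
that this trajectory has density
\begin{equation} \label{e:density}
  \big(\text{product of the rates of the jumps made}\big)
  \times \exp\Big(-\int \text{total jump rate}\; dt\Big)
\end{equation}
with respect to Lebesgue measure on the holding times.

\subsubsection{Dirichlet form}

The Dirichlet form of a finitely supported $f\colon\Lambda\to\R$ is
\begin{equation}
  \cE_\beta(f) \bydef \frac12\sum_{i,j\in\Lambda}\beta_{ij}(f_i-f_j)^2 .
\end{equation}

\subsection{Results}
\label{sec:results}

We state the two steps of the argument and then deduce
Theorem~\ref{thm:recurrence} from the second.

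\subsubsection{Elimination of a vertex}

Let $\Lambda$ be finite, fix a vertex $v\neq 0$, and set
\begin{equation} \label{e:wm}
  \Lambda' \bydef \Lambda\setminus\{v\}, \qquad
  w_j \bydef \beta_{vj}, \qquad
  m \bydef \sum_{j\in\Lambda'} w_j .
\end{equation}
For $x>0$, define initial rates $\beta^x$ on $\Lambda'$ by
\begin{equation} \label{e:betax}
  \beta^x_{ij} \bydef \beta_{ij} + x\,w_iw_j \qquad (i\neq j).
\end{equation}
The choice $x=1/m$ is the star--mesh transformation of electrical
networks. Let $Y$ be the process on $\Lambda'$ obtained from $X$ by
erasing the time intervals spent at $v$ and closing the gaps.

\begin{theorem} \label{thm:elimination}
  Suppose $\Lambda$ is finite and $m>0$. There is a random variable
  $\xi>0$ with $\E\xi=1/m$ such that $Y$ has law
  $\E[\P^{\beta^\xi}(\,\cdot\,)]$. That is, $Y$ is a VRJP on $\Lambda'$
  with random initial rates $\beta^\xi$.
\end{theorem}

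\subsubsection{Lower bound on the local time}

For $U\subset\Lambda$, let
$\tau_U\bydef\inf\{t\geq 0 \mid X_t\notin U\}\in[0,\infty]$.

\begin{theorem} \label{thm:bound}
  Let $U\subset\Lambda$ be a finite set containing $0$, and let
  $f\colon\Lambda\to\R$ satisfy $f_0=1$ and $f=0$ outside $U$. Then,
  for all $t\geq 0$,
  \begin{equation} \label{e:bound}
    \P^\beta\big(L^0_{\tau_U}>t\big) \geq e^{-t\,\cE_\beta(f)} .
  \end{equation}
\end{theorem}

\begin{remark}
  The minimum of $\cE_\beta(f)$ over such $f$ is the effective
  conductance between $0$ and $\Lambda\setminus U$. For the Markov
  process with jump rates $\beta_{ij}$, the variable $L^0_{\tau_U}$ is
  exponential with this parameter. Thus \eqref{e:bound} says that
  reinforcement stochastically increases the time spent at the origin
  before leaving $U$. This bound can also be obtained by combining
  the results of~\cite{Poudevigne} and~\cite{DMR}.
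\end{remark}

\subsubsection{Consequences for recurrence}

\begin{proof}[Proof of Theorem~\ref{thm:recurrence}]
  For $N\geq 2$, let $U=\{i\in\Z^d \mid |i|<N\}$ and
  \begin{equation}
    f_i \bydef \max\Big\{0,\; 1-\frac{\log(1+|i|)}{\log N}\Big\}.
  \end{equation}
  Then $f_0=1$ and $f=0$ outside $U$. If $|i|\leq|j|$, then
  $|f_i-f_j|\leq |i-j|/((1+|i|)\log N)$, and $f_i=f_j$ unless $i\in U$.
  Assigning each edge to an endpoint nearest to the origin and using
  translation invariance, we find for $d\leq 2$ that
  \begin{equation}
    \cE_\beta(f)
    \leq \frac{\sum_j\beta_{0j}|j|^2}{(\log N)^2}
    \sum_{|i|<N}\frac{1}{(1+|i|)^2}
    \leq \frac{C(\beta)}{\log N}.
  \end{equation}
  Since $L^0_\infty\geq L^0_{\tau_U}$, Theorem~\ref{thm:bound} gives
  $\P^\beta(L^0_\infty>t)\geq e^{-tC(\beta)/\log N}$. Letting
  $N\to\infty$ and then $t\to\infty$ shows that
  $\P^\beta(L^0_\infty=\infty)=1$.
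\end{proof}

\section{The inverse Gaussian distribution}
\label{sec:ig}

This section defines $\xi$ and records the one identity that we need
about it. For $a,x>0$, let
\begin{equation}
  q_a(x) \bydef \frac{a}{\sqrt{2\pi x^3}}\,e^{-a^2/(2x)} .
\end{equation}
This is the density of the time at which Brownian motion hits the
level $a$. Its Laplace transform is classical (a proof is recalled in
Appendix~\ref{app:laplace}):
\begin{equation} \label{e:laplace}
  \int_0^\infty q_a(x)\,e^{-s^2x/2}\,dx = e^{-as}, \qquad s>0.
\end{equation}
In particular, $e^{m-m^2x/2}q_1(x)$ is a probability density on
$(0,\infty)$ for every $m>0$. We let $\xi$ have this density, which is
called inverse Gaussian.

\begin{lemma} \label{lem:ig}
  For $s>0$ and every integer $n\geq 0$,
  \begin{equation} \label{e:ig}
    \E\big[\xi^n e^{-\xi(s^2-m^2)/2}\big]
    = \int_{1=a_0<a_1<\dots<a_n} a_0\cdots a_{n-1}\,e^{m-a_ns}
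    \,da_1\cdots da_n,
  \end{equation}
  where the right-hand side is $e^{m-s}$ if $n=0$. Moreover,
  $\E\xi=1/m$.
\end{lemma}

\begin{proof}
  Since $\int_a^\infty b\,e^{-b^2/(2x)}\,db=x\,e^{-a^2/(2x)}$, we have
  $x\,q_a(x)=a\int_a^\infty q_b(x)\,db$. Applying this $n$ times gives
  \begin{equation}
    x^n q_1(x)
    = \int_{1=a_0<a_1<\dots<a_n} a_0\cdots a_{n-1}\,q_{a_n}(x)
    \,da_1\cdots da_n .
  \end{equation}
  Multiply by $e^{m-s^2x/2}$ and integrate over $x$ using
  \eqref{e:laplace} to get \eqref{e:ig}. The case $n=1$, $s=m$ reads
  $\E\xi=\int_1^\infty e^{m-am}\,da=1/m$.
\end{proof}

\section{Proof of Theorem~\ref{thm:elimination}}
\label{sec:elimination}

We compute the path densities of the two processes. They turn out to
be the two sides of \eqref{e:ig}, multiplied by a common factor.

It is convenient to label the jumps of both processes. A jump
$i\to j$ of $Y$ is \emph{direct} if it is a jump of $X$. Each passage
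$i\to v\to j$ of $X$ is recorded as an \emph{indirect} jump $i\to j$
of $Y$, even when $i=j$. Correspondingly, we realise the VRJP with
rates $\beta^x$ by letting it make direct jumps $i\to j$ at rate
$\beta_{ij}(1+L_t^j)$ and indirect jumps $i\to j$ at rate
$x\,w_iw_j(1+L_t^j)$, for all $j\in\Lambda'$. Allowing $j=i$ here
does not affect its trajectory.

\begin{proof}[Proof of Theorem~\ref{thm:elimination}]
  Fix $T>0$ and a path $\gamma\colon[0,T]\to\Lambda'$ that starts at
  $0$ and has finitely many labelled jumps, $n$ of them indirect.
  Write $\ell_j(t)$ for $1$ plus the time $\gamma$ spends at $j$ up to
  time $t$, and let
  \begin{equation}
    S_t \bydef \sum_{j\in\Lambda'} w_j\ell_j(t),
    \qquad\text{so that}\quad
    S_0=m, \quad \frac{dS_t}{dt}=w_{\gamma_t}.
  \end{equation}
  The common factor is
  \begin{equation}
    K(\gamma) \bydef
    \prod_{\text{direct}}\beta_{ij}\ell_j(t)
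    \prod_{\text{indirect}} w_iw_j\ell_j(t)\;
    \exp\Big(-\int_0^T\sum_{j\in\Lambda'}\beta_{\gamma_t j}\,\ell_j(t)\,dt\Big),
  \end{equation}
  where each product runs over the jumps $i\to j$ of $\gamma$ with the
  given label, and $t$ is the time of the jump.

  Consider first the VRJP with rates $\beta^x$. Along $\gamma$, its
  total rate of indirect jumps is
  $x\,w_{\gamma_t}S_t=\frac{x}{2}\frac{d}{dt}S_t^2$. By
  \eqref{e:density}, the density of $\gamma$ is therefore
  \begin{equation} \label{e:density-x}
    K(\gamma)\,x^n\,e^{-x(S_T^2-m^2)/2}.
  \end{equation}

  Next consider $X$, run until it has spent time $T$ in $\Lambda'$. A
  trajectory that gives rise to $\gamma$ is specified by $\gamma$ and
  the lengths of its $n$ visits to $v$. Write these lengths as
  $a_k-a_{k-1}$, where $1=a_0<a_1<\dots<a_n$. Thus $1+L^v$ equals
  $a_{k-1}$ at the start of the $k$th visit and $a_k$ at its end. If
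  this visit is the passage $i\to v\to j$ and occurs at time $t$ of
  $\gamma$, its two jumps have rates $w_ia_{k-1}$ and $w_j\ell_j(t)$.
  The total rate of jumps into or out of $v$ is
  \begin{equation}
    w_i(1+L^v) \quad\text{while $X$ is at $i\neq v$},
    \qquad
    \sum_{j\in\Lambda'}w_j(1+L^j) \quad\text{while $X$ is at $v$}.
  \end{equation}
  In both cases this is the time derivative of
  $(1+L^v)\sum_{j\in\Lambda'}w_j(1+L^j)$, so its integral along the
  trajectory is $a_nS_T-m$. The direct jumps have the same rates as
  before, and they are only possible while $X$ is in $\Lambda'$. By
  \eqref{e:density}, the trajectory has density
  \begin{equation} \label{e:density-X}
    K(\gamma)\,a_0\cdots a_{n-1}\,e^{m-a_nS_T}.
  \end{equation}

  The density of $\gamma$ for $Y$ is the integral of
  \eqref{e:density-X} over $a_1,\dots,a_n$. By Lemma~\ref{lem:ig} with
  $s=S_T$, this equals the expectation of \eqref{e:density-x} at
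  $x=\xi$. The latter is a probability density on labelled paths,
  because a VRJP on a finite set does not explode. Hence $Y$ is almost
  surely defined on all of $[0,T]$, and it has the claimed law there.
  As $T$ was arbitrary, the theorem follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:bound}}
\label{sec:induction}

We eliminate the vertices of $U\setminus\{0\}$ one at a time. This
leaves $L^0_{\tau_U}$ unchanged and, on average, can only lower the
Dirichlet form.

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
  Both sides of \eqref{e:bound} involve only $U$ and its neighbours,
  so we may assume that $\Lambda$ is finite. We use induction on
  $|U|$, for all finite $\Lambda$ and all $\beta$ and $f$ at once.

  Suppose $U=\{0\}$. Before the first jump, $L^j=0$ for all $j\neq0$.
  Hence $L^0_{\tau_U}$ is exponential with parameter
  $\sum_j\beta_{0j}=\cE_\beta(f)$ (and infinite if this is zero), so
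  \eqref{e:bound} holds with equality.

  Otherwise choose $v\in U\setminus\{0\}$, let $U'=U\setminus\{v\}$,
  and use the notation \eqref{e:wm}--\eqref{e:betax}. If $m=0$, then
  $v$ is isolated, deleting it changes neither side of
  \eqref{e:bound}, and the induction hypothesis applies. So assume
  $m>0$, and write $f'$ for the restriction of $f$ to $\Lambda'$.
  Expanding $f_i-f_j=(f_i-f_v)-(f_j-f_v)$ gives
  \begin{equation}
    \frac{1}{2m}\sum_{i,j\in\Lambda'}w_iw_j(f_i-f_j)^2
    = \sum_{j\in\Lambda'}w_j(f_j-f_v)^2
    -\frac1m\Big(\sum_{j\in\Lambda'}w_j(f_j-f_v)\Big)^2 .
  \end{equation}
  Since $\E\xi=1/m$, the left-hand side is the mean contribution of
  the added rates $\xi w_iw_j$ to $\cE_{\beta^\xi}(f')$. The first sum
  on the right is the contribution of the edges at $v$ to
  $\cE_\beta(f)$. All other terms of the two forms agree, so
  \begin{equation} \label{e:energy}
    \E\big[\cE_{\beta^\xi}(f')\big] \leq \cE_\beta(f).
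  \end{equation}

  Because $v\in U$ and $v\neq 0$, the time that $X$ spends at $0$
  before leaving $U$ equals the time that $Y$ spends at $0$ before
  leaving $U'$. By Theorem~\ref{thm:elimination}, the induction
  hypothesis, Jensen's inequality and \eqref{e:energy}, in this order,
  \begin{equation}
    \P^\beta\big(L^0_{\tau_U}>t\big)
    = \E\Big[\P^{\beta^\xi}\big(L^0_{\tau_{U'}}>t\big)\Big]
    \geq \E\Big[e^{-t\,\cE_{\beta^\xi}(f')}\Big]
    \geq e^{-t\,\E[\cE_{\beta^\xi}(f')]}
    \geq e^{-t\,\cE_\beta(f)} .
  \end{equation}
  This completes the induction.
\end{proof}

\appendix
\section{A Laplace transform}
\label{app:laplace}

To verify \eqref{e:laplace}, let $u=s\sqrt{x}-a/\sqrt{x}$. This is an
increasing bijection from $(0,\infty)$ to $\R$, and
$du=\frac12(sx^{-1/2}+ax^{-3/2})\,dx$. The map $x\mapsto a^2/(s^2x)$
preserves $u^2$ and exchanges the measures $ax^{-3/2}\,dx$ and
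$sx^{-1/2}\,dx$. Therefore
\begin{equation}
  e^{as}\int_0^\infty q_a(x)\,e^{-s^2x/2}\,dx
  = \frac{1}{\sqrt{2\pi}}\int_0^\infty e^{-u^2/2}\,ax^{-3/2}\,dx
  = \frac{1}{\sqrt{2\pi}}\int_\R e^{-u^2/2}\,du = 1 .
\end{equation}

\end{document}
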